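\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}

\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BT}{\mathbb T}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Ding-Iohara relations for Hilbert schemes]
{The Ding-Iohara action on $K$-theory of Hilbert schemes via one residue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Feigin and Tsymbaliuk that the
Ding-Iohara algebra acts on the localized equivariant $K$-theory of
Hilbert schemes of points on $\BC^2$. The quadratic relations among the
creation operators and among the annihilation operators follow formally
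from the other relations. The commutator of a creation operator with an
annihilation operator is diagonal by linearity, and one residue
computation finds its eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

Let $X^{[n]}$ be the Hilbert scheme of $n$ points on $X=\BC^2$.
Nakajima~\cite{nak1} used correspondences between these varieties to make
their cohomology a module over the Heisenberg algebra. In equivariant
$K$-theory, the correspondence which adds one point can be twisted by
powers of its tautological line bundle. This gives operators $e_i$ and
$f_i$, $i\in\BZ$. Feigin and Tsymbaliuk proved that these, together with
certain multiplication operators $\psi^\pm_j$, represent the Ding-Iohara
algebra \cite[Theorem~3.5 of the arXiv version]{ft}. Their constructions
with shuffle algebras and Macdonald polynomials, which we do not revisit,
rest on this theorem.

In this paper we prove the theorem from the geometric definition of the
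operators. We quote only the localization theorem and the classical facts
on smoothness and tangent spaces of Hilbert schemes stated in
Section~\ref{corr}. The proof has three steps.
\begin{itemize}
\item The commutator $[e_i,f_j]$ is diagonal in the fixed point basis,
because a certain character is affine in each of its two arguments.
\item The product of the coefficients for adding and removing a given box
is a residue of an eigenvalue of $\psi^\pm(z)$. This identifies the
diagonal entries, and it is the only product of matrix coefficients that we
evaluate.
\item The $ee$ and $ff$ relations are formal consequences of the others, so
they need no verification in the fixed point basis.
\end{itemize}

Several proofs are known. The one in~\cite{ft} checks the relations case by
case on arm-leg products, and determines $[e_i,f_j]$ through an auxiliary
series and cancellation of poles in many variables. Schiffmann and
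Vasserot~\cite{sv} obtained the action independently, through the elliptic
Hall algebra and double affine Hecke algebras. In~\cite{ffjmm} the module
is built as a semi-infinite tensor product and then matched with the
geometric one. Negu\c{t}~\cite{n1,n2} presents the correspondence as a
derived projectivization in two ways and computes with iterated contour
integrals; his method reaches general surfaces, which ours does not. The
closest work is~\cite{bfmzz} (see also~\cite{pr} for the Yangian). It takes
the known matrix coefficients as input, rescales the basis so that their
squares become residues, and checks the relations on these formulas. Our
second step is a form of that residue formula. The saving comes from the
first and third steps, which replace the remaining product identities, and
from obtaining all matrix coefficients from one exact sequence.

Section~\ref{section2} recalls the algebra and reduces its five relations
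to three. Section~\ref{section3} defines the operators, states the theorem
and finds the matrix coefficients. Section~\ref{section4} proves the
theorem.

\subsection*{Acknowledgments:}
The following ideas are borrowed. The character $N$ below is the familiar
$\Ext$ character, see~\cite{co}. Formula~\eqref{shell} is the shell formula
of~\cite{bfmzz}. Matching the off-diagonal terms of a commutator through
sums and intersections, and summing the diagonal terms as residues, goes
back to Nakajima~\cite{nak1,nak2}; see also~\cite{ffjmm}. To prove a
relation among the $e_i$ by commuting it with the $f_j$ is a standard
device of Kac-Moody theory~\cite{kac}. It is applied to the cubic Serre
relations in~\cite{ffjmm}, and here we apply it to the quadratic ones.

\section{Ding-Iohara algebra}
\label{section2}

Let $q_1,q_2,q_3$ be elements of a field, all different from $1$. Put
$$g(z,w)=(z-q_1w)(z-q_2w)(z-q_3w),\qquad \kappa=g(1,1),\qquad
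\delta(z)=\sum_{i\in\BZ}z^i.$$
The generators of the \textit{Ding-Iohara algebra} $A$ are the coefficients
of the series $e(z)=\sum_{i\in\BZ}e_iz^{-i}$,
$f(z)=\sum_{i\in\BZ}f_iz^{-i}$ and
$\psi^\pm(z)=\sum_{j\ge0}\psi^\pm_jz^{\mp j}$. Its relations, as
in~\cite{ft}, are
\begin{gather}
g(z,w)\,e(z)e(w)+g(w,z)\,e(w)e(z)=0,\label{1}\\
g(w,z)\,f(z)f(w)+g(z,w)\,f(w)f(z)=0,\label{2}\\
\kappa\,[e(z),f(w)]=\delta(z/w)\bigl(\psi^+(w)-\psi^-(z)\bigr),\label{3}\\
g(z,w)\,\psi^\pm(z)e(w)+g(w,z)\,e(w)\psi^\pm(z)=0,\label{4}\\
g(w,z)\,\psi^\pm(z)f(w)+g(z,w)\,f(w)\psi^\pm(z)=0.\label{5}
\end{gather}
With $\Psi=\psi^+-\psi^-$, the right side of~\eqref{3} equals
$\delta(z/w)\Psi(z)$.

\begin{proposition}\label{reduction}
Let $e_i,f_i,\psi^\pm_j$ be operators of degrees $1,-1,0$ on a graded
vector space $M=\bigoplus_{n\ge0}M_n$, satisfying \eqref{3}--\eqref{5}.
Suppose that for every $n\ge0$:

(a) no nonzero vector of $M_{n+1}$ is killed by all the $f_i$;

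(b) the subspaces $e_i(M_n)$ span $M_{n+1}$.

\noindent Then \eqref{1} and \eqref{2} hold.
\end{proposition}

\begin{proof}
Let $E(z,w)$ be the left side of~\eqref{1}. By~\eqref{3} and the Leibniz
rule,
\begin{align*}
\kappa\,[E(z,w),f(v)]
={}&\delta(z/v)\bigl(g(z,w)\Psi(z)e(w)+g(w,z)e(w)\Psi(z)\bigr)\\
&+\delta(w/v)\bigl(g(w,z)\Psi(w)e(z)+g(z,w)e(z)\Psi(w)\bigr).
\end{align*}
Both brackets vanish by~\eqref{4}. So every coefficient $E$ of $E(z,w)$ is
an operator of degree $2$ which commutes with all the $f_i$. If
$E(M_{n-1})=0$, then $f_iE(M_n)=Ef_i(M_n)=0$, and $E(M_n)=0$ by~(a).
Induction from $M_{-1}=0$ gives $E=0$.

Let $F(z,w)$ be the left side of~\eqref{2}. In the same way,
$\kappa\,[e(v),F(z,w)]$ is the sum of
$\delta(z/v)\bigl(g(w,z)\Psi(z)f(w)+g(z,w)f(w)\Psi(z)\bigr)$ and of the
same term with $z,w$ exchanged. It vanishes by~\eqref{5}. The coefficients
of $F(z,w)$ thus commute with all the $e_i$. They kill $M_0$, having degree
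$-2$, so they vanish by~(b).
\end{proof}

\section{Construction of operators}
\label{section3}

\subsection{Correspondences}\label{corr}
Put $R=\BC[x,y]$. A point of $X^{[n]}$ is an ideal $J\subset R$ of
codimension $n$. The variety $X^{[n]}$ is smooth of dimension $2n$, with
tangent space $\Hom_R(J,R/J)$ at $J$, see~\cite{fo}. The correspondence
$P[1]\subset X^{[n]}\times X^{[n+1]}$ consists of the pairs $(J,J')$ with
$J'\subset J$. It is smooth of dimension $2n+2$, and its tangent space at
$(J,J')$ is the kernel of the difference of the two natural maps
\begin{equation}\label{tangent}
\Hom_R(J,R/J)\oplus\Hom_R(J',R/J')\longrightarrow\Hom_R(J',R/J),
\end{equation}
see~\cite{ch}. We write $\bp,\bq$ for its projections to $X^{[n]}$ and
$X^{[n+1]}$. Let $L$ be the line bundle on $P[1]$ with fibers $J/J'$, and
$\mathfrak F$ the vector bundle on $X^{[n]}$ with fibers $R/J$.

\subsection{Fixed points}
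The torus $\BT=(\BC^*)^2$ acts on $R$, the variables $x,y$ having
characters $t_1,t_2$. We use the same symbol for a finite-dimensional
$\BT$-module and its character, and write $*$ for the involution
$t_k\mapsto t_k^{-1}$. Put
$$t=t_1t_2,\qquad \sigma=(1-t_1)(1-t_2),\qquad\text{so that}\quad
\sigma^*=\sigma/t.$$
The fixed points of $X^{[n]}$ are the monomial ideals $J_\lambda$, indexed
by Young diagrams $\lambda$ with $n$ boxes. We identify the box in row $i$
and column $j$ with the monomial $t_1^{j-1}t_2^{i-1}$. Then $R/J_\lambda$
has character $V_\lambda=\sum_{\chi\in\lambda}\chi$.

We write $\lambda\nearrow\lambda'$ if $\lambda'$ is $\lambda$ with one more
box. This box, always denoted by $\chi$, is called a \textit{hole} of
$\lambda$ and a \textit{corner} of $\lambda'$. Such pairs index the fixed
points of $P[1]$, and $\chi$ is the character of the fiber of $L$.

\subsection{Equivariant $K$-groups}
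Let $M=\bigoplus_nM_n$, where
$M_n=K^\BT(X^{[n]})\otimes_{K^\BT(\mathrm{pt})}\BC(t_1,t_2)$. For an
integer combination of monomials $B=\sum b_m\,m$ with no constant term, put
$$\Lambda(B)=\prod_m(1-m)^{b_m}.$$
This is a nonzero rational function, and
$\Lambda(B+B')=\Lambda(B)\Lambda(B')$.

We use the localization theorem~\cite{th} in the following form. On a
smooth $\BT$-variety with finitely many fixed points $a$, the cotangent
characters $T_a^*$ have no constant term, the classes $[a]$ of the fixed
points form a basis of the localized $K$-group, and every class $\xi$
satisfies
\begin{equation}\label{loc}
\xi=\sum_a\frac{\xi|_a}{\Lambda(T_a^*)}\,[a].
\end{equation}
Direct image sends $[a]$ to the class of the image of $a$; for the
non-proper map $\bp$ this is the definition of $\bp_*$. We denote the basis
vectors of $M$ by $[\lambda]$.

\subsection{Representation of Ding-Iohara algebra on $M$}
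From now on $q_1=t_1$, $q_2=t_2$ and $q_3=t^{-1}$. Then
\begin{equation}\label{kappa}
\kappa=(1-t^{-1})\sigma=\sum_{k=1}^3(q_k^{-1}-q_k).
\end{equation}
Define
$$e_i=\bq_*(L^{\otimes i}\otimes\bp^*):M_n\to M_{n+1},\qquad
f_i=\bp_*(L^{\otimes(i-1)}\otimes\bq^*):M_{n+1}\to M_n,$$
with $f_i(M_0)=0$. Let $\psi^\pm(z)$ act as multiplication by the expansion
in $z^{\mp1}$ of
$$-\frac{1-t^{-1}z^{-1}}{1-z^{-1}}\prod_{k=1}^3
\frac{\ba(q_kz)}{\ba(q_k^{-1}z)},\qquad\text{where}\quad
\ba(z)=\sum_{i\ge0}(-z)^{-i}\,[{\textstyle\bigwedge^i}\mathfrak F].$$

\begin{theorem}[Feigin-Tsymbaliuk]\label{main}
The operators $e_i,f_i,\psi^\pm_j$ satisfy \eqref{1}--\eqref{5} with
$(q_1,q_2,q_3)=(t_1,t_2,t_1^{-1}t_2^{-1})$. Hence $M$ is an $A$-module.
\end{theorem}

The proof is in Section~\ref{section4}. First we write the operators in the
fixed point basis.

\medskip
\emph{Notation:} For Young diagrams $\alpha,\beta$ put
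$$I_\alpha=1-\sigma V_\alpha,\qquad \Theta_\alpha=(t^{-1}-1)I_\alpha,\qquad
N(\alpha,\beta)=I_\alpha V_\beta^*+tV_\alpha.$$
If $\lambda\nearrow\lambda'$ and $(\alpha,\beta)$ is either
$(\lambda,\lambda')$ or $(\lambda',\lambda)$, put
\begin{equation}\label{u}
u(\alpha,\beta)=\Lambda\bigl(N(\lambda',\lambda)-N(\beta,\beta)-t\bigr).
\end{equation}

\begin{lemma}\label{coeff}
(a) The argument of $\Lambda$ in~\eqref{u} has no constant term, so
$u(\alpha,\beta)$ is defined and nonzero. We have
$$e_i[\lambda]=\sum_{\lambda':\,\lambda\nearrow\lambda'}
\chi^i\,u(\lambda,\lambda')\,[\lambda'],\qquad
f_i[\lambda']=\sum_{\lambda:\,\lambda\nearrow\lambda'}
\chi^{i-1}u(\lambda',\lambda)\,[\lambda].$$

(b) The series $\psi^\pm(z)$ multiplies $[\lambda]$ by the expansion in
$z^{\mp1}$ of the rational function
$\psi_\lambda(z)=-\Lambda(\Theta_\lambda/z)$.
\end{lemma}

\begin{proof}
(a) Let $U=R/J_\alpha$, $W=R/J_\beta$ and $H=\Hom_\BC(U,W)$. The groups
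$\Ext_R^k(U,W)$ are the cohomology of the Koszul complex
$$H\longrightarrow t_1^{-1}H\oplus t_2^{-1}H\longrightarrow t^{-1}H,$$
with differentials $\varphi\mapsto([x,\varphi],[y,\varphi])$ and
$(\varphi_1,\varphi_2)\mapsto[x,\varphi_2]-[y,\varphi_1]$. So their
alternating sum is $\sigma^*U^*W$, and the trace pairing gives
$\Ext^2_R(U,W)^*=t\Hom_R(W,U)$. The exact sequence
$$0\to\Hom_R(U,W)\to W\to\Hom_R(J_\alpha,W)\to\Ext^1_R(U,W)\to0$$
now yields
$$\Hom_R(J_\alpha,W)^*=W^*-\sigma UW^*+t\Hom_R(W,U)
=I_\alpha V_\beta^*+t\Hom_R(W,U).$$
Here $\Hom_R(W,U)$ is the part of $R/J_\alpha$ killed by $J_\beta$. If
$\alpha=\beta$, its character is $V_\alpha$. If
$(\alpha,\beta)=(\lambda',\lambda)$, it is $(x,y)/J_{\lambda'}$, because
$J_\lambda/J_{\lambda'}\cong R/(x,y)$, and its character is
$V_{\lambda'}-1$. Therefore
$$T_\alpha^*=N(\alpha,\alpha),\qquad
\Hom_R(J_{\lambda'},R/J_\lambda)^*=N(\lambda',\lambda)-t.$$
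Let $n=|\lambda|$. Setting $t_1=t_2=1$, we see that the target
of~\eqref{tangent} has dimension $2n$. The source and the kernel have
dimensions $4n+2$ and $2n+2$, so the map is onto. The cotangent character
of $P[1]$ is therefore
$$T^*_{\lambda,\lambda'}
=N(\lambda,\lambda)+N(\lambda',\lambda')-N(\lambda',\lambda)+t.$$
Thus the argument of $\Lambda$ in~\eqref{u} is
$T^*_\alpha-T^*_{\lambda,\lambda'}$, which has no constant term. The class
$[\alpha]$ restricts to $\Lambda(T_\alpha^*)$ at $\alpha$ and to zero at
the other fixed points. Applying~\eqref{loc} on $P[1]$ to
$L^{\otimes i}\otimes\bp^*[\lambda]$ and
$L^{\otimes(i-1)}\otimes\bq^*[\lambda']$ gives the two formulas.

(b) The class $\ba(z)$ restricts to $\Lambda(V_\lambda/z)$ at $\lambda$,
and $\Theta_\lambda=t^{-1}-1+\kappa V_\lambda$. Now use~\eqref{kappa}.
\end{proof}

\section{Proof of Theorem~\ref{main}}
\label{section4}

We begin with \eqref{4} and \eqref{5}. For $\lambda\nearrow\lambda'$ we have
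$\Theta_{\lambda'}-\Theta_\lambda=\kappa\chi$. By~\eqref{kappa} and
$q_1q_2q_3=1$,
$$\frac{\psi_{\lambda'}(z)}{\psi_\lambda(z)}
=\prod_{k=1}^3\frac{1-q_k^{-1}\chi/z}{1-q_k\chi/z}
=-\frac{g(\chi,z)}{g(z,\chi)}.$$
The entries of $e(w)$ and $f(w)$ between $[\lambda]$ and $[\lambda']$ are
multiples of $\delta(\chi/w)$. So the corresponding entries of the left
sides of \eqref{4} and \eqref{5} are multiples of the expansions of
$g(z,\chi)\psi_{\lambda'}(z)+g(\chi,z)\psi_\lambda(z)$, which is zero.

\medskip
Next we prove~\eqref{3}.

\begin{proposition}\label{diagonal}
The operators $[e_i,f_j]$ are diagonal in the basis $[\lambda]$.
\end{proposition}

\begin{proof}
Let $\alpha\ne\beta$ have the same size, and put $\nu=\alpha\cap\beta$ and
$\mu=\alpha\cup\beta$. The coefficients of $[\beta]$ in $e_if_j[\alpha]$
and $f_je_i[\alpha]$ both vanish unless $\beta\setminus\alpha$ and
$\alpha\setminus\beta$ are single boxes $\chi_1$ and $\chi_2$. In that case
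they are
$$\chi_1^i\chi_2^{j-1}u(\alpha,\nu)u(\nu,\beta)\qquad\text{and}\qquad
\chi_1^i\chi_2^{j-1}u(\alpha,\mu)u(\mu,\beta).$$
The character $N$ is affine in each argument, viewed as a function of the
characters $V$. Since $V_\alpha+V_\beta=V_\nu+V_\mu$, it follows that
$$N(\alpha,\nu)+N(\beta,\nu)-N(\nu,\nu)=N(\mu,\nu)
=N(\mu,\alpha)+N(\mu,\beta)-N(\mu,\mu).$$
By~\eqref{u}, both products of $u$'s equal
$\Lambda\bigl(N(\mu,\nu)-N(\beta,\beta)-2t\bigr)$.
\end{proof}

To find the diagonal entries, we locate the poles of $\psi_\alpha$. Summing
$\sigma V_\alpha$ row by row gives
\begin{equation}\label{shell}
I_\alpha=t_1^{\alpha_1}
+\sum_{i\ge1}\bigl(t_1^{\alpha_{i+1}}-t_1^{\alpha_i}\bigr)t_2^i
=\sum_{h}h-t\sum_{c}c,
\end{equation}
where $h$ runs over the holes and $c$ over the corners of $\alpha$. Hence
$$\psi_\alpha(z)=-\prod_h\frac{1-t^{-1}h/z}{1-h/z}\,
\prod_c\frac{1-tc/z}{1-c/z}.$$
This function is regular at $0$ and $\infty$. Its poles lie among the holes
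and corners, and they are simple because these are distinct monomials. For
a hole or corner $\chi$, let $r_\alpha(\chi)$ be the value of
$(1-\chi/z)\psi_\alpha(z)$ at $z=\chi$. Then $\psi_\alpha(z)$ differs from
$\sum_\chi r_\alpha(\chi)/(1-\chi/z)$ by a constant. The two expansions of
$1/(1-\chi/z)$ differ by $\delta(\chi/z)$, so
\begin{equation}\label{fractions}
\Psi(z)[\alpha]=\sum_\chi r_\alpha(\chi)\,\delta(\chi/z)\,[\alpha],
\end{equation}
where $\chi$ runs over all holes and corners of $\alpha$.

\begin{lemma}\label{residue}
For $\lambda\nearrow\lambda'$ we have
$\kappa\,\chi^{-1}u(\lambda,\lambda')\,u(\lambda',\lambda)
=r_{\lambda'}(\chi)=-r_\lambda(\chi)$.
\end{lemma}

\begin{proof}
From $V_{\lambda'}=V_\lambda+\chi$ and $\sigma=t\sigma^*$ we get
$$N(\lambda',\lambda)-N(\lambda',\lambda')=-I_{\lambda'}/\chi,\qquad
N(\lambda',\lambda)-N(\lambda,\lambda)
=t\chi-\sigma\chi V_\lambda^*=t\chi I_\lambda^*.$$
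By Lemma~\ref{coeff}(a), neither has a constant term. Write
$B=I_\lambda/(t\chi)=\sum b_m\,m$. Then $\sum b_m=1$ and
$\prod m^{b_m}=(t\chi)^{-1}$, since a monomial multiple of $\sigma$
contributes $0$ to the sum and $1$ to the product. The identity
$1-m^{-1}=-m^{-1}(1-m)$ thus gives $\Lambda(B^*)=-t\chi\Lambda(B)$.
Therefore
\begin{equation}\label{product}
\chi^{-1}u(\lambda,\lambda')\,u(\lambda',\lambda)
=-\frac{t}{(1-t)^2}\,\Lambda(D),\qquad
D=\frac{I_\lambda}{t\chi}-\frac{I_{\lambda'}}{\chi}.
\end{equation}
Using $I_{\lambda'}=I_\lambda-\sigma\chi$ to eliminate either diagram, we
find
$$D=(\Theta_\lambda/\chi+1)+(\sigma-1)
=(\Theta_{\lambda'}/\chi+1)+(\sigma^*-1).$$
As $D$, $\sigma-1$ and $\sigma^*-1$ have no constant term, neither does
$\Theta_\alpha/\chi+1$ for $\alpha=\lambda,\lambda'$. So
$\Lambda(\Theta_\alpha/\chi+1)=-r_\alpha(\chi)$ by the definition of
$r_\alpha$. Also $\Lambda(\sigma-1)=(1-t)/\sigma=-\Lambda(\sigma^*-1)$.
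Hence
$$\Lambda(D)=-\frac{1-t}{\sigma}\,r_\lambda(\chi)
=\frac{1-t}{\sigma}\,r_{\lambda'}(\chi).$$
Substitute this into~\eqref{product} and use $\kappa=-(1-t)\sigma/t$.
\end{proof}

Consider the diagonal entry of $\kappa\,[e(z),f(w)]$ at $[\alpha]$. Each
corner $\chi$ of $\alpha$ contributes through $e(z)f(w)$, with
$\alpha=\lambda'$. Each hole $\chi$ contributes through $-f(w)e(z)$, with
$\alpha=\lambda$. By Lemma~\ref{residue}, the contribution in both cases is
$$r_\alpha(\chi)\,\delta(\chi/z)\,\delta(\chi/w)
=\delta(z/w)\,r_\alpha(\chi)\,\delta(\chi/z).$$
Together with \eqref{fractions} and Proposition~\ref{diagonal}, this
proves~\eqref{3}.

\medskip
Finally, we check the hypotheses of Proposition~\ref{reduction}. Given a
nonempty diagram $\lambda'$, choose $\lambda\nearrow\lambda'$ and a
polynomial $\sum c_is^i$ which equals $1$ at $s=\chi$ and vanishes at the
other holes of $\lambda$. By Lemma~\ref{coeff}(a), for any $\xi\in M$ the
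coefficient of $[\lambda]$ in $\sum c_if_{i+1}(\xi)$ is
$u(\lambda',\lambda)$ times the coefficient of $[\lambda']$ in $\xi$. By the
same lemma, $\sum c_ie_i[\lambda]=u(\lambda,\lambda')[\lambda']$. Both
$u$'s are nonzero, so (a) and (b) hold. This gives \eqref{1} and \eqref{2},
and completes the proof. \hfill$\blacksquare$

\end{document}
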